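# A short proof of the Mehta–Tang integration theorem and of their Lagrangian conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mehta and Tang integrated an exact Courant algebroid to an infinite-dimensional symplectic 2-groupoid. They showed that an integrable Dirac structure gives an isotropic sub-2-groupoid which is Lagrangian at the units. We reprove this using one extension formula and one integration by parts. The same argument shows that the sub-2-groupoid is Lagrangian everywhere, as they conjectured.

## 1. The theorem

Let $M$ be a manifold with a closed 3-form $H$. The bundle $E=TM\oplus T^*M$ has the projection $\rho:E\to TM$, the pairing $\langle X+\alpha,Y+\beta\rangle=\beta(X)+\alpha(Y)$, and the bracket
$$[X+\alpha,Y+\beta]=[X,Y]+L_X\beta-\iota_Yd\alpha+H(X,Y,\cdot).$$
(For the opposite sign convention, replace $H$ by $-H$ throughout.)

Fix $p\ge q\ge0$, with $p\ge1$ if $H\neq0$. Let $\mathfrak C_n$ be the set of bundle maps $T\Delta^n\to T^*M$ of class $C^{p,q}$. These are pairs $(f,\xi)$ of a $C^p$ map $f:\Delta^n\to M$ and a $C^q$ one-form $\xi$ with values in $f^*T^*M$.

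The *Liu–Weinstein–Xu 2-groupoid* is the 2-truncation $\mathrm{LWX}_n=\mathfrak C_n/\!\sim$. For $n\le1$ the relation is equality. For $n=2$, $\varphi\sim\varphi'$ means that $\varphi$ and $\varphi'$ have the same edges and that
$$(s_1d_0\varphi,\ s_1d_1\varphi,\ \varphi,\ \varphi')\tag{1}$$
is the boundary of an element of $\mathfrak C_3$. Higher simplices are equivalent when their corresponding 2-faces are.

Regard $\mathfrak C_1$ as a space of paths in $T^*M$. With $\omega_{\rm can}=dx^i\wedge dp_i$ and $\delta=\sum(-1)^id_i^*$, put
$$\omega_1=\int_0^1\big(\mathrm{ev}_\tau^*\omega_{\rm can}+H(\dot f,\cdot,\cdot)\big)\,d\tau,\qquad \omega_2=\delta\omega_1 .$$
These are the forms $\omega_1^H,\omega_2^H$ of [MT].

Let $D\subset E$ be a Dirac structure, that is, an involutive subbundle with $D^\perp=D$. Suppose it integrates to a Lie groupoid $G$, with source $\mathsf s$ and target $\mathsf t$, whose $\mathsf s$-fibres are connected and simply connected. As usual, the $\mathsf s$-fibres are Hausdorff but $G$ need not be.

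Let $\mathfrak G_n$ be the set of $C^2$ maps $\sigma$ from $\Delta^n$ into an $\mathsf s$-fibre such that $\sigma(0)$ is a unit. Equivalently, these are the groupoid morphisms $(z,z')\mapsto\sigma(z)\sigma(z')^{-1}$ from $\Delta^n\times\Delta^n$ to $G$. For $(p,q)=(2,1)$ there is a simplicial map
$$F:\mathfrak G_\bullet\to\mathfrak C_\bullet,\qquad F(\sigma)=(f,\xi),\quad\text{where } f=\mathsf t\circ\sigma,\quad d\sigma\,\sigma^{-1}=df+\xi .$$

**Theorem.**

(a) *$\mathfrak C_\bullet$ is a Kan simplicial Banach manifold, and $\mathrm{LWX}_\bullet$ is a Lie 2-groupoid.*

(b) *The forms $\omega_i$ are weakly nondegenerate on $\mathrm{LWX}_i$, and $d\omega_1=\delta H$, $d\omega_2=0$, $\delta\omega_2=0$. Thus $\mathrm{LWX}_\bullet$ is a symplectic 2-groupoid.*

(c) *$F^*\omega_2=0$ on $\mathfrak G_2$.*

(d) *The image $\mathfrak L_\bullet$ of $\mathfrak G_\bullet$ in $\mathrm{LWX}_\bullet$ is a sub-2-groupoid with 1-truncation $G$. Moreover, $\mathfrak L_2$ is an embedded submanifold, and at every point its tangent space equals its own $\omega_2$-orthogonal.*

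(e) *$F^*\omega_1$ descends to a multiplicative form $\omega_G$ on $G$, with $d\omega_G=\mathsf t^*H-\mathsf s^*H$ and $\ker\omega_G\cap\ker d\mathsf s\cap\ker d\mathsf t=0$.*

### Previous results

Mehta and Tang proved (a)–(c) [MT, Theorems 2.4, 3.10, 4.4] and deduced the descent in (e). They proved the Lagrangian property at the units, and everywhere for graphs of closed 2-forms [MT, Propositions 5.1, 5.3]. The general case is their Conjecture 5.2.

Part (e) is due to Bursztyn, Crainic, Weinstein and Zhu [BCWZ], and (c) can also be deduced from their theorem. Bursztyn, Cabrera and Ortiz [BCO] gave another construction of $\omega_G$, using tangent and cotangent algebroids.

Ševera and Širaň [SS] proved the Kan property for general differential graded manifolds, but did not treat the truncation. Constant Courant algebroids are treated in [MT2]. For Poisson manifolds, Lagrangian relations closely related to (d) appear in work of Cattaneo and Contreras [Cat, CC]. I know of no earlier proof of the conjecture in general.

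### What is new

- Smoothness of the truncation follows from the observation that $\sim$ is a locally constant condition on pairs with the same edges. This replaces four lemmas and a covering-space argument in [MT].
- One identity, (6) below, gives isotropy, coisotropy and the nondegeneracy in (e). It replaces three separate coordinate computations in [MT]. The main one of these differentiates the structure equations of $D$ and is carried out only for $H=0$. Here the bracket is never differentiated, and $H$ contributes two terms that cancel.
- The Lagrangian property is obtained at every point.

Two ingredients are borrowed. The alternating sum in Lemma 1 is the horn filler used in [He, MT]. Identity (6) is a version, with its boundary term, of the principle that gauge transformations are Hamiltonian [CF, BCWZ, AS]. Both are proved here.

Besides basic calculus on mapping spaces, we use two general facts without proof:

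1. The image of a smooth idempotent self-map of an open subset of a Banach space is a split submanifold [Car].
2. For a Kan simplicial *set*, $\sim$ is an equivalence relation, and the truncation is Kan with unique horn fillers above dimension 2 (Duskin; see [He, §3]).

## 2. The symplectic 2-groupoid

Embed $M$ in $\mathbb R^N$, with a tubular retraction $r:U\to M$. Identify $T^*M$ with $TM\subset M\times\mathbb R^N$, and let $P_x$ be the orthogonal projection onto $T_xM$.

For a subcomplex $K\subset\Delta^n$, let $V(K)$ be the Banach space of pairs $(f,\xi)$ of an $\mathbb R^N$-valued function and one-form on $K$. They are required to be $C^p$ and $C^q$ on each simplex, and compatible under pullback to faces. On the open set where $f(K)\subset U$, the map
$$R(f,\xi)=(r\circ f,\ P_{r\circ f}\,\xi)$$
is smooth and idempotent, and it commutes with restriction. Its image $\mathfrak C(K)$ is therefore a Banach manifold, and $\mathfrak C(\Delta^n)=\mathfrak C_n$. The simplicial maps are smooth, being restrictions of bounded linear maps.

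**Lemma 1.** *The restriction $\mathfrak C_n\to\mathfrak C(K)$ is a submersion. Its image consists of the elements whose base map extends continuously to $\Delta^n$.*

*Proof.* We first construct a bounded linear extension operator $\mathcal E:V(K)\to V(\Delta^n)$. Attaching one simplex at a time, and assigning the value zero to new vertices, we may assume $K=\partial\Delta^n$.

Let $t_0,\dots,t_n$ be the barycentric coordinates. Let $\pi_{I,\ell}$ be the affine map that sends the vertices in $I$ to the vertex $\ell$ and fixes the others. Put
$$\mathcal Eb=\sum_{\ell=0}^n t_\ell\sum_{\emptyset\ne I\not\ni\ell}(-1)^{|I|+1}\pi_{I,\ell}^*\,b .$$
On the face $t_j=0$, consider the inner sum for $\ell\neq j$. The terms $I$ and $I\cup\{j\}$ cancel in pairs, leaving the term $I=\{j\}$, which is $b$. Hence $\mathcal Eb$ extends $b$. On functions, $\mathcal E$ is also bounded in the sup norm.

Now
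$$b\mapsto R\big(\varphi+\mathcal E(b-\varphi|_K)\big)$$
is a smooth local section through any $\varphi\in\mathfrak C_n$, so restriction is a submersion. If the base map of $b$ has a continuous extension, approximate it uniformly by a smooth $h:\Delta^n\to\mathbb R^N$. The same formula with $\varphi=(h,0)$ then extends $b$. ∎

**Proof of (a).** A horn is a retract of its simplex, so Lemma 1 shows that $\mathfrak C_\bullet$ is Kan.

Let $B_n=\mathfrak C(\mathrm{sk}_1\Delta^n)$. The restriction $\partial:\mathfrak C_n\to B_n$ is a submersion. By Lemma 1, (1) is a boundary exactly when its base map is null-homotopic, and this condition is locally constant. Thus *the relation $\sim$ is open and closed in $\mathfrak C_n\times_{B_n}\mathfrak C_n$.*

Local sections of $\partial$ therefore induce injections into $\mathrm{LWX}_n$, any two of which agree on an open set. These form an atlas in which $\mathrm{LWX}_n\to B_n$ is étale (a local diffeomorphism) and the quotient map is locally $\partial$. So the quotient map is a submersion, and the simplicial maps descend smoothly. The quotient is Hausdorff because $\sim$ is closed.

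For $n\le2$, truncation does not change the horn spaces, so the horn maps remain surjective submersions. For $n\ge3$, a horn contains all the edges. Its horn space is a finite limit of manifolds étale over $B_n$, hence is étale over $B_n$. The horn map is a smooth bijection over $B_n$, hence a diffeomorphism. ∎

Fix a torsion-free connection $\nabla$ on $M$. A tangent vector to $\mathfrak C_1$ is then a pair $(v,\chi)$, consisting of the variation of $f$ and the covariant variation of $\xi$. In these terms,
$$\omega_1\big((v,\chi),(w,\eta)\big)=\int\big(\eta(v)-\chi(w)+H(\dot f,v,w)\big)\,d\tau.\tag{2}$$
Parametrize $\partial\Delta^2$ by $[0,3]$, passing through the vertices $0,1,2,0$. Let $\Omega$ be the form on $B_2$ given by (2), integrated over $[0,3]$. Then $\omega_2$ is the pullback of $\Omega$ by the étale map $\mathrm{LWX}_2\to B_2$.

**Proof of (b).** Each $\mathrm{ev}_\tau^*\omega_{\rm can}$ is closed. Let $\mathbf f:[0,1]\times\mathfrak C_1\to M$ be evaluation of the base path. Cartan's formula gives
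$$d\omega_1=d\int_0^1\iota_{\partial_\tau}\mathbf f^*H\,d\tau=\int_0^1L_{\partial_\tau}\mathbf f^*H\,d\tau=\delta H .$$
Since $\delta^2=0$, the forms $\Omega$ and $\omega_2$ are closed, and $\delta\omega_2=0$.

Suppose $(v,\chi)$ is in the kernel of $\omega_1$ or $\Omega$, and pair it with vectors supported inside one edge. The vectors $(0,\eta)$ give $v=0$. The vectors $(w,0)$ then give $\chi=0$. ∎

## 3. One integration by parts

View $D\subset E\subset M\times\mathbb R^{2N}$, and let $\Pi_x$ be the Euclidean projection onto $D_x$. For sections $a,c$ of $D$ and $w\in TM$, put
$$S(w,a)=(1-\Pi)\nabla_wa,\qquad Q(a,c)(w)=\langle S(w,a),c\rangle+H(\rho a,\rho c,w).$$
Both are tensors, and $Q$ takes values in $T^*M$. Since $D$ is isotropic, $\langle S(w,a),c\rangle=\langle\nabla_wa,c\rangle$. The identities
$$(L_X\beta)(w)=(\nabla_X\beta)(w)+\beta(\nabla_wX),\qquad d\alpha(Y,w)=(\nabla_Y\alpha)(w)-(\nabla_w\alpha)(Y)$$
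therefore give
$$[a,c]=\nabla_{\rho a}c-\nabla_{\rho c}a+Q(a,c).\tag{3}$$

For $u\in\mathbb R^{2N}$, let $u^R$ be the right-invariant vector field on $G$ of the section $x\mapsto\Pi_xu$. Write $u*g$ for its time-one flow starting at $g$, which is defined for small $u$.

Let $\sigma:[0,k]\to G$ be a continuous, piecewise $C^2$ path in an $\mathsf s$-fibre. Here and below, breaks occur only at integers. Write $f=\mathsf t\circ\sigma$ and $a=\dot\sigma\sigma^{-1}=\dot f+\xi\in D$. Let $\omega$ be the integral (2) over $[0,k]$.

An arbitrary variation $Y=(w,\eta)$ of $(f,\xi)$ changes $\dot f+\xi$ covariantly by $Y^\sharp=\nabla_\tau w+\eta$. Put
$$\nu(Y)=(1-\Pi)Y^\sharp-S(w,a).$$
Differentiating the condition $a\in D$ in a local frame of $D$ shows that
$$\nu(Y)=0\quad\text{if $Y$ comes from a variation of $\sigma$,}\tag{4}$$
where the $\mathsf s$-fibre is allowed to vary too.

For a continuous, piecewise $C^2$ section $c$ of $f^*D$, let $X_c$ be the variation of $(f,\xi)$ induced by $\sigma_\varepsilon=(\varepsilon c)*\sigma$. Its first component is $\rho c$.

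**Lemma 2.** *For every such $c$ and every variation $Y=(w,\eta)$,*
$$X_c^\sharp=\nabla_\tau c+Q(a,c),\tag{5}$$
$$\omega(X_c,Y)=\int_0^k\langle\nu(Y),c\rangle\,d\tau-\big[\langle c,w\rangle\big]_0^k.\tag{6}$$

*Proof.* In a local frame $e_i$ of $D$, write the right-translated $\tau$- and $\varepsilon$-velocities of $\sigma_\varepsilon$ as $a^ie_i$ and $c^ie_i$. Equality of mixed partial derivatives says
$$(\partial_\tau c^i-\partial_\varepsilon a^i)\,e_i+a^ic^j[e_i,e_j]=0.$$
By (3), this reads $\nabla_\tau c-\nabla_\varepsilon a+Q(a,c)=0$, which is (5).

Write $c=v+\zeta\in TM\oplus T^*M$. By (5), $X_c=(v,\ \nabla_\tau\zeta+Q(a,c))$. Insert this in (2). The two $H$-terms cancel, and the integrand becomes
$$\eta(v)-(\nabla_\tau\zeta)(w)-\langle S(w,a),c\rangle=\langle Y^\sharp-S(w,a),\,c\rangle-\frac d{d\tau}\,\zeta(w).$$
Since $\langle\Pi Y^\sharp,c\rangle=0$ and $\zeta(w)=\langle c,w\rangle$, this proves (6). ∎

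## 4. Loops in source fibres form a Lagrangian

Let $Z$ be the set of continuous, piecewise $C^2$ loops $\partial\Delta^2\to G$ that lie in an $\mathsf s$-fibre and send $0$ to a unit. The formula for $F$ defines a map $F:Z\to B_2$. The restriction $\mathfrak G_2\to Z$ is onto, by Lemma 1 applied to the simply connected $\mathsf s$-fibres.

**Charts.** The spaces $\mathfrak G_n$ and $Z$ have the usual charts for fibrewise maps. We give them in a form that does not require $G$ to be Hausdorff.

The map $u\mapsto u*g$ identifies a neighbourhood of $0$ in $D_{\mathsf t(g)}$ with a neighbourhood of $g$ in its $\mathsf s$-fibre. Let $\sigma\in\mathfrak G_n$ with $\sigma(0)=1_x$. For large $m$ we can therefore write
$$\sigma(jz/m)=c_j(z)*\sigma((j-1)z/m),\qquad j=1,\dots,m,$$
with $c_j$ of class $C^2$ and $c_j(0)=0$. Then $\sigma_y=c_m*(\cdots(c_1*1_y))$ deforms $\sigma$ smoothly into the fibres over points $y$ near $x$. A chart centred at $\sigma$ is
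$$(y,c)\mapsto c*\sigma_y,$$
where $c$ is a small $C^2$ section of $f^*D$ with $c(0)=0$. For $Z$, use the same $\sigma_y$ and continuous, piecewise $C^2$ sections over $\partial\Delta^2$.

Transition maps are substitutions into smooth functions, so they are smooth. The map $F$ involves one further differentiation $C^2\to C^1$, so it is smooth as well. In these charts $\mathfrak G_2\to Z$ is $(y,c)\mapsto(y,c|_{\partial\Delta^2})$. This has the bounded right inverse $(y,c)\mapsto(y,\Pi\mathcal Ec)$, so it is a submersion.

**Proposition 3.** *For each $\sigma\in Z$, the space $L=dF(T_\sigma Z)$ equals its $\Omega$-orthogonal $L^\Omega$.*

*Proof that $L\subset L^\Omega$.* Consider the base-point map $Z\to M$. Its vertical vectors give the variations $X_c$ with $c(0)=c(3)=0$. By (4) and (6), they lie in the kernel of $F^*\Omega$.

In a chart $(y,c)$, the form $F^*\Omega$ thus has only $dy\wedge dy$ components. Since it is closed, these do not depend on $c$. So its zero set is open and closed in each fibre of $Z\to M$.

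Each fibre is connected, because a loop can be shrunk through a disc that it bounds. At the constant loop, the tangent space is spanned by vertical vectors and variations through constant loops. On the latter, (2) vanishes because $\dot f$ and $\xi$ are identically zero. Hence $F^*\Omega=0$ everywhere.

*Proof that $L^\Omega\subset L$.* Let $Y=(w,\eta)\in L^\Omega$. Elements of $L$ can move the base point in any direction. Subtracting one of them, we may assume $w(0)=w(3)=0$.

Apply (6) to sections $c$ supported inside the edges. This gives $\nu(Y)\in D^\perp=D$. Since $\Pi\nu(Y)=0$, we get $\nu(Y)=0$.

Cut the loop open, and solve the linear ODE
$$\Pi\big(\nabla_\tau c+Q(a,c)\big)=\Pi Y^\sharp,\qquad c(0)=0,$$
for a continuous section $c$ of $f^*D$ over $[0,3]$. The coefficients are piecewise $C^1$, so $c$ is piecewise $C^2$.

Put $Y_0=Y-X_c=(w_0,\eta_0)$. By (5) and (4), $\Pi Y_0^\sharp=0$ and $\nu(Y_0)=0$. Together these say
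$$\nabla_\tau w_0+\eta_0=S(w_0,a).$$
The $TM$-component is a homogeneous linear ODE for $w_0$, and $w_0(0)=0$. So $w_0=0$, and then $\eta_0=0$. Thus $Y=X_c$.

It remains to show that $c(3)=0$. It is a covector, since $\rho c(3)=w(3)=0$. For any $Y'=(w',\eta')\in L$, formulas (4) and (6) give
$$0=\Omega(Y,Y')=-\langle c(3),w'(3)\rangle .$$
The vector $w'(3)=w'(0)$ is arbitrary, so $c(3)=0$. Hence $Y=X_c\in L$. ∎

## 5. End of the proof

**Proof of (c).** The form $F^*\omega_2$ is the pullback of $F^*\Omega=0$ along $\mathfrak G_2\to Z$. ∎

**Proof of (d).** We first check that $F:Z\to B_2$ is an embedding. Fix $\sigma\in Z$. For $(f',\xi')$ in a small neighbourhood $O$ of $F(\sigma)$, put $y=f'(0)$ and solve
$$\dot g=(\dot f'+\xi')^R(g),\qquad g(0)=1_y,$$
on $[0,3]$. By smooth dependence on parameters, $g=c*\sigma_y$, where the small piecewise $C^2$ section $c$ depends smoothly on $(f',\xi')$.

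If $(f',\xi')=F(\sigma')$ for some $\sigma'\in Z$, uniqueness gives $g=\sigma'$, and so $c(3)=0$. Composing with a bounded projection onto $\{c(3)=0\}$, we obtain a smooth map $O\to Z$ that inverts $F$ on all of $F^{-1}(O)$. So $F$ is an embedding.

By Proposition 3, $F(Z)$ is a Lagrangian submanifold of $B_2$. Its preimage $\widetilde Z$ under the étale map $\mathrm{LWX}_2\to B_2$ is therefore a Lagrangian submanifold too. The map $\mathfrak G_2\to\widetilde Z$ is a submersion, because $\mathfrak G_2\to Z$ is. Its image $\mathfrak L_2$ is thus open in $\widetilde Z$, so it is an embedded Lagrangian submanifold.

To see that $\mathfrak L_\bullet$ is a sub-2-groupoid, take an $n$-horn in $\mathfrak L_\bullet$ with apex $\ell$. Let $K$ be the union of its simplices of dimension at most 2 that contain $\ell$. Lift these simplices to $\mathfrak G_\bullet$, and right-translate them so that $\ell$ goes to a unit. The lifts agree on common edges, by uniqueness for ODEs.

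Since $K$ is contractible, Lemma 1 extends the resulting map from $K$ to $\Delta^n$ within the same $\mathsf s$-fibre. Its image in $\mathfrak L_n$ fills the horn. Indeed, $K$ is the whole horn if $n\le3$. If $n>3$, the other triangles are determined by uniqueness of 3-horn fillers in $\mathrm{LWX}_\bullet$.

Finally, two paths in $\mathfrak G_1\cong\mathfrak L_1$, together with a constant edge, bound an element of $\mathfrak G_2$ exactly when their endpoints agree. So the 1-truncation is $G$. ∎

**Proof of (e).** The endpoint map $e:\mathfrak G_1\to G$ is a surjective submersion. Two paths with the same endpoint, joined by a constant edge, form a loop in $Z$. Since $F^*\Omega=0$, the two pullbacks of $F^*\omega_1$ to $\mathfrak G_1\times_G\mathfrak G_1$ agree. Hence $F^*\omega_1=e^*\omega_G$ for a unique $\omega_G$, and (b) gives $d\omega_G=\mathsf t^*H-\mathsf s^*H$.

The map $(ed_0,ed_2)$ from $\mathfrak G_2$ to the space of composable pairs is also a surjective submersion. It pulls $\delta\omega_G$ back to $F^*\omega_2=0$, so $\omega_G$ is multiplicative.

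Every vector in $\ker d\mathsf s$ at $g$ is a right translate $ug$ with $u\in D_{\mathsf t(g)}$. Formula (6), with $c(0)=0$ and $c(1)=u$, gives
$$\omega_G(ug,W)=-\langle u,\,d\mathsf t(W)\rangle\qquad(W\in T_gG).$$
If $ug\in\ker\omega_G$, the covector part of $u$ therefore vanishes. If also $ug\in\ker d\mathsf t$, then $\rho u=0$, so $u=0$. ∎
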